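# Single-Passage Transport, Permanent Trapping and Complete Motional Control at an Engineered Conical Intersection

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically how one electric field can steer two trapped Rydberg ions through an engineered conical intersection. The best reported protocol, found numerically, reaches a fidelity of 99.08% after 10 μs. For the same model and states, we prove that a closed-form pulse below 14 V/m completes the transfer in a single passage, in 80 ns, with fidelity above 99.3%. Its error falls quadratically with the duration, and no field without overshoot does better in the short-time limit. A static field then traps the packet for all time. We also prove that arbitrarily weak corrections bring the fidelity arbitrarily close to one without ever letting it drop below 95.5%. This follows from a controllability theorem that holds for all trap frequencies and all nonzero slopes of the cone. In the Born–Oppenheimer limit directed transfer remains possible, but for generic parameters no pulse leaves the packet at the target once the field is off.

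## 1 Introduction

Quantum information processing with trapped ions requires moving the ions quickly and leaving them in a known motional state. In a harmonic well this can be done by inverse engineering, where the trajectory is prescribed and the force is read off from Newton's equation [1]. Fast electric kicks have also been proposed for entangling Rydberg ions [2]. Speed matters for these ions because their lifetimes range from a few to tens of microseconds [3].

A conical intersection (CI) couples the motion to the electronic state, so the problem is no longer harmonic. Gambetta et al. [4] showed how to engineer a CI with two Rydberg ions. They found that it freezes the free motion, a geometric-phase effect described earlier by Ryabinkin and Izmaylov [5]. Belfakir, Bouasria, Rabitz and Ratnani [6] added a control field and optimized it numerically. Their packet passes the CI region twice and reaches its target with fidelity 99.08% at 10 μs, whereas their Born–Oppenheimer (BO) optimization produces many oscillations. Later work treats sloped CIs, entanglement and damping [7], and we know of no better result for this transfer. The closest rigorous results establish approximate controllability of the one-mode Rabi [8] and Jaynes–Cummings [9] models for almost every parameter value.

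In this work, we improve the result of Ref. [6] in four ways:

1. We give an explicit single-passage pulse that is 125 times faster and has a smaller error, together with a matching lower bound on that error.
2. We prove that the packet stays at the target for all later times.
3. We prove that every state allowed by symmetry can be approached with arbitrarily weak fields. In particular, the remaining error can be removed while the packet stays near the target.
4. We prove a separation from the BO limit that holds for all controls.

All numbers below are evaluations of closed formulas. No simulations are used.

## 2 Equations of motion

We use the model of Refs. [4, 6] with the CI at the origin, $U_{\rm ex}(r_0)=0$. The relative coordinates are measured in zero-point lengths $\ell_j=\sqrt{\hbar/2\mu\bar\omega_j}$, so that $x=q_x/\ell_x=a+a^\dagger$ and $z=q_z/\ell_z=b+b^\dagger$. Up to a scalar, the Hamiltonian divided by $\hbar$ is

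$$
\omega a^\dagger a+\nu b^\dagger b+g\,xS_z+\kappa\,zS_x-f(t)\,x. \tag{1}
$$

Here $S_x$ and $S_z$ are Pauli operators on the pair states $|\pi_1\rangle,|\pi_2\rangle$, with $S_z|\pi_2\rangle=-|\pi_2\rangle$. In the notation of Ref. [6], the frequencies are $\omega=\bar\omega_x$ and $\nu=\bar\omega_z$. The slopes of the cone are $g=\alpha^2\rho_-X_0\ell_x/\hbar$ and $\kappa=F_z\ell_z/\hbar$, both taken positive. The electric field $u$ enters through $f=e\ell_xu/2\hbar$.

Let $\chi_L$ be the oscillator ground state displaced to $(x,z)=(L,0)$, with electronic state $|\pi_2\rangle$. The task is to carry $\chi_{-d}$ to the motional state of $\chi_d$, where $d\ell_x=11.4$ nm. The $^{88}\mathrm{Sr}^+$ parameters, including $F_z/\hbar=2\pi\times20$ MHz/μm, give

$$
(\omega,\nu,g,\kappa)=(8.653,\ 10.885,\ 6.511,\ 1.024)\ \mu\mathrm{s}^{-1},\qquad \ell_x=9.139\ \mathrm{nm},\qquad d=1.247. \tag{2}
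$$

A drive $f=1\ \mu\mathrm{s}^{-1}$ corresponds to $u=0.144$ V/m.

The exponents of the two polarizabilities are interchanged between Refs. [4] and [6]. We use the values of Ref. [4], $\rho_\downarrow=8.9\times10^{-31}$ and $\rho_\uparrow=-3.8\times10^{-30}\ \mathrm{C^2m^2/J}$, which reproduce the stated $X_0=-0.024$ μm. The rate $\kappa$, which alone sets our transfer fidelity, does not depend on this choice.

Let $\Pi=(-1)^{b^\dagger b}$. The product $\Pi S_z$ commutes with Eq. (1) for every field and equals $-1$ initially. In this sector the electronic state is $|\pi_2\rangle$ for even $b^\dagger b$ and $|\pi_1\rangle$ for odd $b^\dagger b$. Its label can therefore be dropped [10], which leaves

$$
H(f)=\omega a^\dagger a+\nu b^\dagger b-g\,x\Pi+\kappa z-fx. \tag{3}
$$

We write $|n,m\rangle$ for the Fock states and $P=(1-\Pi)/2$ for the projector on $|\pi_1\rangle$.

The target is even in $z$, so the fidelity of Ref. [6] reduces to $J_1(t)=|\langle\chi_d|\psi(t)\rangle|^2$. We measure distances by the angle $\Theta(\phi,\psi)=\arccos|\langle\phi|\psi\rangle|$, which obeys the triangle inequality.

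Fields $f(t)$ correspond one-to-one to classical paths $\xi(t)$ starting at rest at $-d$, through

$$
f=\frac{\ddot\xi+\omega^2\xi}{2\omega}-g. \tag{4}
$$

Set $W(\zeta)=e^{\zeta a^\dagger-\zeta^*a}$ and $\zeta=(\xi+i\dot\xi/\omega)/2$, so that $i\dot\zeta=\omega\zeta-f-g$. In the moving frame $\psi=W(\zeta)\tilde\psi$ [11], the state starts at $|0,0\rangle$. Up to a phase, it evolves exactly under

$$
K_{\xi(t)}=\omega a^\dagger a+\nu b^\dagger b+2g\,[x+\xi(t)]\,P+\kappa z. \tag{5}
$$

The larger slope $g$ now acts only on the $|\pi_1\rangle$ component. The only term that disturbs the moving packet is $\kappa z$.

## 3 Control of the ion motion through the CI

### 3.1 Transfer in a single passage

We move the packet from $-d$ to a point $L>0$ in a time $T$ along the ramp

$$
\xi(t)=\begin{cases}-d+At^2/2, & 0\le t\le T/2,\\ L-A(T-t)^2/2, & T/2\le t\le T,\end{cases}\qquad A=\frac{4(L+d)}{T^2}. \tag{6}
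$$

The field is given by Eq. (4). For $L=d$ and $\omega T\le4$, it satisfies $|f|\le A/2\omega+g$.

**Theorem 1.** Let $\kappa T\le\pi/2$ and $\eta=g\omega\kappa^2T^4/3$.

(a) The ramp (6) gives $\Theta(\psi(T),\chi_L)\le\kappa T$. For $L=d$, therefore,

$$
J_1(T)\ge\cos^2\kappa T. \tag{7}
$$

Throughout the ramp, $|\langle x\rangle-\xi|\le\eta$. If $\eta<L+d$, then $\langle x\rangle$ increases strictly until the time $T-\eta T/(L+d)$.

(b) Consider any field, however strong, that produces no overshoot, meaning $|\langle x\rangle|\le d$ on $[0,T]$. Let $\Lambda^2=4g^2+[\nu+2g(d+\eta)]^2$. If $\Lambda^2T^2\le12$, then

$$
\sqrt{1-J_1(T)}\ \ge\ \kappa T\left(\sqrt{1-\Lambda^2T^2/12}-\kappa^2T^2\right). \tag{8}
$$

The proof is in Appendix A. Together, Eqs. (7) and (8) show that the smallest error without overshoot is $\kappa^2T^2[1+O(T^2)]$ and that the ramp attains it. For the parameters (2) they give:

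| $T$ | Peak field below | Error of the ramp at most | Error of any field without overshoot at least |
|---|---|---|---|
| 80 ns | 14 V/m | $6.7\times10^{-3}$ | $3.3\times10^{-3}$ |
| 30 ns | 94 V/m | $9.5\times10^{-4}$ | $8.7\times10^{-4}$ |
| 10 ns | 832 V/m | $1.05\times10^{-4}$ | $1.03\times10^{-4}$ |

The error in Ref. [6] is $9.2\times10^{-3}$ at 10 μs, and the pulse that seeds that optimization has amplitude 14.39 V/m. For our 80 ns pulse, the mean position stays within 0.008 nm of the prescribed path. It rises strictly except possibly in the last 0.03 ns, and it crosses the CI exactly once.

### 3.2 Permanent trapping

After the ramp we hold $\xi=L$, which requires the static field $f_L=\omega L/2-g$. Define

$$
\beta=\frac{2g}{\omega},\qquad \Delta=\nu+2g(L-\beta),\qquad \Delta'=\min(\Delta,\nu),
$$

$$
r_e=\kappa\max\left(\frac{\sqrt2}{\omega},\frac{\sqrt{10}}{2\nu}\right),\qquad r_o=\frac{\sqrt6\,\kappa}{\Delta'}.
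$$

**Theorem 2.** Suppose $\Delta>0$ and $r_er_o<1$. The ground state $\Omega_L$ of $H(f_L)$ satisfies $\Theta(\Omega_L,\chi_L)\le\theta_L$, where

$$
\theta_L=\frac{\sqrt{1+r_e^2}}{1-r_er_o}\,\sigma,\qquad \sigma^2=\kappa^2e^{-\beta^2}\sum_{n\ge0}\frac{\beta^{2n}}{n!\,(\Delta+n\omega)^2}. \tag{9}
$$

After the ramp, for all $t\ge T$,

$$
\Theta(\psi(t),\chi_d)\le\kappa T+2\theta_L+\tfrac12|L-d|, \tag{10}
$$

$$
|\langle x\rangle-L|\le2\sqrt{\frac{\mathcal E}{\omega}}+\frac{4\beta\mathcal E}{\Delta},\qquad \mathcal E=\frac{2\kappa^2}{\Delta'}+\frac7{12}\,g(L+d)\kappa^2T^2. \tag{11}
$$

Appendix A gives the proof. For the parameters (2) and $T=80$ ns, two choices of $L$ are useful.

- For $L=d$, the holding field is $-0.16$ V/m and $\theta_L\le0.065$. At all later times $J_1\ge95.5\%$ and $\langle q_x\rangle>5$ nm.
- For $L=\beta=1.505$, the holding field vanishes and $\theta_L\le0.050$. At all later times $J_1\ge90\%$ and $\langle q_x\rangle>9$ nm.

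In both cases the mean position never returns to the CI.

The same bounds cover a prescribed final time. Ramp to $L>d$, wait there, and ramp back to $d$ during the last interval of length $T$.

**Corollary 1.** For the parameters (2) and any $t_f\ge2T$, this protocol gives $\Theta(\psi(t_f),\chi_d)\le2\kappa T+2\theta_L$. If $(L+d)T^2\le2d\,(80\ \mathrm{ns})^2$, the mean position crosses the CI only once.

Since $\theta_L=O(1/L)$, the fidelity at any fixed $t_f$ can be made arbitrarily close to one. For example, $L=10$ and $T=20$ ns give $J_1\ge99.6\%$ at $t_f=10$ μs, with a field below 1 kV/m.

### 3.3 Complete control with weak fields

Strong fields are not needed if more time is allowed.

**Theorem 3.** Let $\omega,\nu>0$ and $g\kappa\ne0$, and let $I$ be any interval of positive length. Consider piecewise constant fields with values in $I$.

(a) Up to a phase, their propagators are strongly dense in the unitary group of the sector. Any state of the sector can thus be steered arbitrarily close to any other. If $0$ is interior to $I$, the fluence $\int f^2dt$ can be made arbitrarily small as well.

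(b) Let $f_*$ be interior to $I$, let $\Omega$ be an eigenvector of $H(f_*)$, and let $0<\vartheta<\pi/2$. Any state in the ball $\Theta(\psi,\Omega)<\vartheta$ can be steered arbitrarily close to any other state in that ball without leaving it.

The proof is in Appendix B. The hypothesis $g\kappa\neq0$ is necessary: if either slope vanishes, the $x$ mode remains in a coherent state under every field. Complete control therefore holds exactly when the surfaces meet in a true cone.

Unlike Refs. [8, 9], the theorem excludes no resonances and no exceptional couplings. Part (b) is related to tracking in modulus, which is known under spectral conditions [12] that we do not need.

Ref. [6] maximizes the fidelity minus a multiple of the fluence. By part (a), the supremum of that functional over fields and final times is exactly 1, for every penalty weight.

Part (b) combines with the fast ramp to give our main result. After the 80 ns pulse, both the state and the target lie within the angle $\kappa T+\theta_d<0.147$ of $\Omega_d$. Apply Theorem 3(b) with $\Omega=\Omega_d$ and $\vartheta=0.147$. The angle to the target then never exceeds $0.147+0.065=0.212$.

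**Corollary 2.** Take the parameters (2) and any $\varepsilon>0$. There are a final time $t_f$ and a field below 14 V/m with the following properties:

- The field equals the single-passage pulse for the first 80 ns and afterwards differs from the static holding field by less than $\varepsilon$.
- $J_1(t)\ge95.5\%$ for all $80\ \mathrm{ns}\le t\le t_f$.
- $J_1(t_f)\ge1-\varepsilon$.

Steering to $\Omega_d$ instead, and then keeping only the static field, gives $J_1(t)\ge99.5\%$ for all $t\ge t_f$.

## 4 Control dynamics without the CI (BO limit)

On the lower surface alone, the Hamiltonian is

$$
H^{\rm BO}=\omega a^\dagger a+\nu b^\dagger b-V-fx,\qquad V=\sqrt{g^2x^2+\kappa^2z^2}. \tag{12}
$$

Ref. [6] compares one optimized field in each model. The next theorem, proved in Appendix C, shows which differences persist when all fields are allowed.

**Theorem 4.**

(a) Let $\lambda=\max(g,\kappa)$ and $\lambda T\le\pi/2$. The field $f=(\ddot\xi+\omega^2\xi)/2\omega$, with the ramp (6) and $L=d$, gives $J_1(T)\ge\cos^2\lambda T$. If $A>2g\omega$, then $\langle x\rangle$ increases strictly until the time $T(1-2g\omega/A)$.

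(b) Let $\omega/\nu$ be irrational and fix $g/\kappa$. For all but countably many $g$, every state evolving with the field off satisfies

$$
\lim_{t\to\infty}\frac1t\int_0^tJ_1(s)\,ds\le\frac{1+e^{-d^2/2}}{2}. \tag{13}
$$

By part (a), directed transfer does not require the CI. The oscillations found in Ref. [6] belong to that particular optimized field.

What the CI provides is retention. For $d=1.247$, the right side of Eq. (13) is below 73%, whatever pulse prepared the state. With the CI, Theorem 2 keeps $J_1$ above 90% at every instant with the field off.

## 5 Conclusions

An explicit 80 ns pulse carries the packet through the CI once, with a smaller error than the 10 μs numerical protocol, and its error law is optimal among fast transfers without overshoot. The packet then remains trapped. Arbitrarily weak corrections bring the fidelity arbitrarily close to one and, more generally, give complete control of the symmetry sector.

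Theorem 3 and Corollary 2 give no bound on the correction time. Our explicit route to near-unit fidelity at a fixed time uses stronger fields instead. All results concern the two-mode model of Refs. [4, 6], which omits center-of-mass motion, micromotion and Rydberg decay. These effects would have to be included in the design of an experiment.

## Appendix A: Derivation of the transfer and trapping bounds

The operator $K_{\xi(t)}$ differs from $K_0$ by a bounded term with a $C^1$ coefficient. The evolution therefore preserves the domain of $\omega a^\dagger a+\nu b^\dagger b$, which justifies the differentiations below.

### A.1 Proof of Theorem 1(a)

For every $\xi$ we have $K_\xi|0,0\rangle=\kappa|0,1\rangle$. The amplitude $c=\langle0,0|\tilde\psi\rangle$ thus obeys $|\dot c|\le\kappa\sqrt{1-|c|^2}$. This gives a bound of Mandelstam–Tamm type [13],

$$
\left|\frac{d}{dt}\Theta\big(\tilde\psi,|0,0\rangle\big)\right|\le\kappa. \tag{A.1}
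$$

At the end of the ramp $W(\zeta)|0,0\rangle=\chi_L$, which proves the fidelity bound.

Next, $|\frac{d}{dt}\langle b^\dagger b\rangle|=\kappa|\langle b-b^\dagger\rangle|\le2\kappa\langle b^\dagger b\rangle^{1/2}$. Hence, for every field,

$$
\langle P\rangle\le\langle b^\dagger b\rangle\le\kappa^2t^2. \tag{A.2}
$$

By Ehrenfest's equations, $y=\langle x\rangle-\xi$ satisfies $\ddot y+\omega^2y=-4g\omega\langle P\rangle$ with zero initial data. Therefore

$$
y=-4g\int_0^t\sin\omega(t-s)\,\langle P\rangle_s\,ds,\qquad |y|\le\eta,\qquad |\dot y|\le\tfrac43g\omega\kappa^2t^3. \tag{A.3}
$$

With $\tau=\eta T/(L+d)$, the last bound reads $|\dot y|\le A\tau(t/T)^3$. Since $\dot\xi=A\min(t,T-t)$, we obtain $\dot\xi+\dot y>0$ for $0<t<T-\tau$. ∎

### A.2 Proof of Theorem 1(b)

By Eq. (A.3), the path associated with the field satisfies $|\xi|\le d+\eta$. Write $\tilde\psi=\sum_m\psi_m\otimes|m\rangle$ and $h=\omega a^\dagger a+2gx$. Then

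$$
i\dot\psi_m=h_m\psi_m+\kappa\left(\sqrt m\,\psi_{m-1}+\sqrt{m+1}\,\psi_{m+1}\right),
$$

where the $h_m$ are self-adjoint, $h_0=\omega a^\dagger a$ and $h_1=h+\nu+2g\xi(t)$.

Equation (A.2) and the Cauchy–Schwarz inequality give $\|\psi_1\|\le\kappa t$ and $\sqrt2\|\psi_1\|+\sqrt3\|\psi_3\|\le\sqrt3\,\kappa t$. Duhamel's formula then yields

$$
\big\|\psi_0-|0\rangle\big\|\le\tfrac12\kappa^2t^2,\qquad \|\psi_2\|\le\tfrac{\sqrt3}{2}\kappa^2t^2.
$$

Let $U_1$ be the propagator of $h_1$, and set $v=-i\kappa\int_0^TU_1(T,s)|0\rangle\,ds$. A second use of Duhamel's formula gives

$$
\|\psi_1(T)-v\|\le\tfrac{1+\sqrt6}{6}\,\kappa^3T^3\le\kappa^3T^3.
$$

We have $\langle0|h|0\rangle=0$ and $\langle0|h^2|0\rangle=4g^2$. Using $\cos w\ge1-w^2/2$, we find

$$
\begin{aligned}
\|v\|^2&=\kappa^2\int_0^T\!\!\int_0^T\langle0|\cos\Big[(s-s')h+\int_{s'}^s(\nu+2g\xi)\,dt\Big]|0\rangle\,ds\,ds'\\
&\ge\kappa^2\int_0^T\!\!\int_0^T\Big[1-\tfrac12\Lambda^2(s-s')^2\Big]ds\,ds'=\kappa^2T^2\Big(1-\frac{\Lambda^2T^2}{12}\Big).
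\end{aligned}
$$

The target has $m=0$, so $1-J_1\ge\|\psi_1(T)\|^2$. Equation (8) follows. ∎

### A.3 Proof of Theorem 2

**Ground state.** In the moving frame, $H(f_L)$ equals $K_L$ up to a constant. With $\tilde a=a+\beta P$,

$$
K_L=\omega\tilde a^\dagger\tilde a+\nu b^\dagger b+(\Delta-\nu)P+\kappa z. \tag{A.4}
$$

Let $Q=1-|0,0\rangle\langle0,0|$, and let $N$ be the restriction of $K_L-\kappa z$ to the range of $Q$. On the level $b^\dagger b=m$, the operator $N$ is bounded below by:

- $\omega$ for $m=0$;
- $m\nu$ for even $m\ge2$;
- $\Delta+(m-1)\nu\ge m\Delta'$ for odd $m$.

The operator $M=\kappa N^{-1}QzQ$ exchanges even and odd $m$. Apply $z^2\le4b^\dagger b+2$ to its adjoint. This shows that the block of $M$ mapping into even $m$ has norm at most $r_e$, and the block mapping into odd $m$ has norm at most $r_o$. Hence $\|M^2\|\le r_er_o<1$.

It follows that $N+s\kappa QzQ=N(1+sM)$ has no zero eigenvalue for $0\le s\le1$. Its spectrum is discrete, and its lowest eigenvalue is continuous in $s$ and positive at $s=0$. Thus $R=QK_LQ$ is positive on the range of $Q$.

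The ground energy satisfies $E_0\le\langle0,0|K_L|0,0\rangle=0$. For the ground state $\tilde\Omega$, the eigenvalue equation gives $(R-E_0)Q\tilde\Omega=-\kappa\langle0,0|\tilde\Omega\rangle\,|0,1\rangle$. Therefore

$$
\tan\Theta(\Omega_L,\chi_L)\le\kappa\big\|R^{-1}|0,1\rangle\big\|=\kappa\big\|(1-M)(1-M^2)^{-1}N^{-1}|0,1\rangle\big\|.
$$

The vector $(1-M^2)^{-1}N^{-1}|0,1\rangle$ is odd, and its image under $M$ is even, so the two are orthogonal. The right side is thus at most $\kappa\|N^{-1}|0,1\rangle\|\sqrt{1+r_e^2}/(1-r_er_o)$.

In the eigenbasis of $N$, the state $|0,1\rangle$ has Poisson weights of mean $\beta^2$ on the energies $\Delta+n\omega$. Hence $\kappa\|N^{-1}|0,1\rangle\|=\sigma$, which proves Eq. (9).

**Fidelity.** At time $T$ the angle between $\psi$ and $\Omega_L$ is at most $\kappa T+\theta_L$, and the static evolution conserves it. Also $\Theta(\chi_L,\chi_d)=\arccos e^{-(L-d)^2/8}\le|L-d|/2$. The triangle inequality gives Eq. (10).

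**Mean position.** The moving-frame energy $E=\langle K_\xi\rangle$ starts at zero and obeys $\dot E=2g\dot\xi\langle P\rangle$. By Eq. (A.2), for $t\ge T$,

$$
E\le2g\kappa^2\int_0^T\dot\xi\,s^2\,ds=\tfrac7{12}\,g(L+d)\kappa^2T^2.
$$

In Eq. (A.4), use $\frac12\Delta'b^\dagger b+\kappa z\ge-2\kappa^2/\Delta'$, and bound the remaining multiple of $b^\dagger b$ using $b^\dagger b\ge P$. This gives

$$
\omega\langle\tilde a^\dagger\tilde a\rangle+\tfrac12\Delta\langle P\rangle\le\mathcal E. \tag{A.5}
$$

Equation (11) follows because $x=\tilde a+\tilde a^\dagger-2\beta P$ in this frame. ∎

**Numerical values.** We sum the first six terms of $\sigma^2$ and bound the rest using the denominator for $n=6$. In both cases $r_e\le0.168$, and for $T=80$ ns:

| $L$ | $\Delta$ (μs⁻¹) | $\sigma\le$ | $r_o\le$ | $\mathcal E\le$ (μs⁻¹) | Right side of (11) $\le$ |
|---|---|---|---|---|---|
| $d$ | 7.53 | 0.0601 | 0.334 | 0.343 | 0.68 |
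| $\beta$ | 10.88 | 0.0465 | 0.231 | 0.264 | 0.50 |

### A.4 Proof of Corollary 1

Apply Eq. (A.1) on each ramp. During the wait, the conserved angle to $\Omega_L$ shows that the angle to $\chi_L$ grows by at most $2\theta_L$. This gives the fidelity bound.

On the return ramp $\dot E\le0$ and $\xi\ge d$. After the first ramp, Eq. (A.5) therefore holds with $\Delta$ and $\Delta'$ evaluated at $d$. Under the stated condition, $\mathcal E\le0.343\ \mu\mathrm s^{-1}$, so $|\langle x\rangle-\xi|\le0.68<d$. The only crossing is the one on the first ramp, which is unique by Theorem 1(a). ∎

For the example $L=10$, we have $\Delta=121.5\ \mu\mathrm s^{-1}$ and $\sigma\le\kappa/\Delta$, which give $\theta_L\le0.009$.

## Appendix B: Proof of controllability

We work with the strong closure of the control group, as in Ref. [14]. Three standard limit theorems are used [15].

- **(T)** If $B,C$ are self-adjoint and $B+C$ is essentially self-adjoint on their common domain, then $(e^{-isB/n}e^{-isC/n})^n\to e^{-is(B+C)}$ strongly, uniformly for bounded $s$.
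- **(L)** For bounded self-adjoint $B,C$ and $\tau=\sqrt{s/n}$, we have $(e^{-i\tau B}e^{-i\tau C}e^{i\tau B}e^{i\tau C})^n\to e^{-s[B,C]}$ in norm, uniformly for bounded $s\geq0$.
- **(C)** If self-adjoint operators $B_n$ converge to a self-adjoint $B$ on a common core, then $e^{-isB_n}\to e^{-isB}$ strongly, uniformly for bounded $s$.

Every unbounded sum below is essentially self-adjoint on the Schwartz space $\mathcal S$. Each is a quadrature plus a bounded operator, a quadrature times $\Pi$, or an oscillator Hamiltonian with linear terms. We set $p=i(a^\dagger-a)$ and $p_z=i(b^\dagger-b)$.

### B.1 Proof of Theorem 3(a)

Let $G$ be the strong closure, in the unitary group, of the allowed propagators multiplied by phases.

Each $H(f)$ has compact resolvent. By simultaneous Diophantine approximation of its eigenphases, there are times $t_n\to\infty$ with $e^{-it_nH(f)}\to1$ strongly. Forward evolution for a time $t_n-t$ then approximates backward evolution for a time $t$. Hence $G$ is a group.

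Let $\mathfrak g$ be the set of self-adjoint $B$ with $e^{isB}\in G$ for all real $s$. It is closed under the real linear combinations in (T), the commutators $i[B,C]$ in (L), the limits in (C), and conjugation by $G$.

**Step 1: separating the terms.** A difference of two Hamiltonians gives $x\in\mathfrak g$, and then $H(0)\in\mathfrak g$. Now

$$
W(\zeta)^\dagger H(0)W(\zeta)-H(0)=\omega(\zeta a^\dagger+\zeta^*a)+\omega|\zeta|^2-2g\,\mathrm{Re}\,\zeta\;\Pi .
$$

Since $W(i)=e^{ix}\in G$, the choice $\zeta=i$ gives $p\in\mathfrak g$. Then $W(1)\in G$, and the choice $\zeta=1$ gives $\Pi\in\mathfrak g$, because $g\neq0$. Thus $i\Pi=e^{i\pi\Pi/2}\in G$.

The combinations $H(0)\mp\Pi H(0)\Pi$ now show, because $\kappa\ne0$, that $\mathfrak g$ contains $z$ and

$$
D=\omega a^\dagger a+\nu b^\dagger b-gx\Pi .
$$

**Step 2: the $z$ mode.** We use a large-kick limit, as in Ref. [16]. On $\mathcal S$, as $s\to\infty$,

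$$
\frac{e^{-isz}De^{isz}-\nu s^2}{s}=\nu p_z+\frac{\omega a^\dagger a+\nu b^\dagger b-gx\,e^{-isz}\Pi e^{isz}}{s}\longrightarrow\nu p_z .
$$

So $p_z\in\mathfrak g$, and $G$ contains all displacements $W_b(\zeta)$ of the $z$ mode. Hence $\mathfrak g$ contains every displaced parity $\Pi_\zeta=W_b(\zeta/2)\,\Pi\,W_b(\zeta/2)^\dagger=W_b(\zeta)\Pi$.

Any finite Fock-basis matrix $B$ of one mode has the expansions [17]

$$
B=\frac1\pi\int\mathrm{tr}\big[BW_b(-\zeta)\big]W_b(\zeta)\,d^2\zeta=\frac1\pi\int\mathrm{tr}\big[B\Pi_\zeta\big]\Pi_\zeta\,d^2\zeta. \tag{B.1}
$$

The second follows by applying the first to $B\Pi$. The weights are polynomials times Gaussians, so both integrals are strong limits of Riemann sums.

For Hermitian $B$ the second weight is real, so $1\otimes B\in\mathfrak g$. Unitaries acting on finitely many Fock states are strongly dense. Hence $G$ contains every unitary of the $z$ mode.

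**Step 3: both modes.** By Step 2, $b^\dagger b\in\mathfrak g$, so $\omega a^\dagger a-gx\Pi\in\mathfrak g$. Conjugation by the swap $|2m\rangle\leftrightarrow|2m+1\rangle$ reverses the sign of $\Pi$. Therefore $a^\dagger a$ and $x\Pi$ belong to $\mathfrak g$ separately.

Rotating $x\Pi$ with $e^{isa^\dagger a}$ gives all conditional displacements $e^{\Pi(\zeta a^\dagger-\zeta^*a)/2}$, a familiar resource in oscillator control [18]. For even $j$, odd $k$ and $\gamma\in\mathbb C$, they conjugate $\gamma\,1\otimes|j\rangle\langle k|+\mathrm{h.c.}$ into

$$
\gamma\,W(\zeta)\otimes|j\rangle\langle k|+\mathrm{h.c.}\in\mathfrak g .
$$

The first expansion in Eq. (B.1), applied to the $x$ mode, now gives $\gamma|n,j\rangle\langle n',k|+\mathrm{h.c.}\in\mathfrak g$ for all $n,n'$.

These two-level rotations connect all Fock states in each square $0\le n,m\le n_0$ with $n_0\ge1$, so they generate its special unitary group. The union of these groups is strongly dense. Thus $G$ is the full unitary group.

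**Fluence.** By (T), finite products of $e^{-itH(0)}$ and kicks $e^{isx}$ are dense in $G$. Fix one such product that achieves the required accuracy.

Realize each kick through (T), alternating $H(\pm\delta)$ with backward evolution under $H(0)$. The backward steps are approximated by waiting with the field off. The field is on for a total time $|s|/\delta$, so the kick costs a fluence $\delta|s|$. This tends to zero with $\delta$. ∎

Steps 1 and 3 also apply to the Rabi Hamiltonian $\omega a^\dagger a+gxS_z+wS_x-fx$, with the spin in place of the $z$ mode. They prove its controllability for every $gw\ne0$, which removes the exceptional set in Ref. [8].

### B.2 Proof of Theorem 3(b)

Let $\mathcal O$ be the ball, $H_*=H(f_*)$, and $B(t)=e^{itH_*}Be^{-itH_*}$. Evolution under $H_*$ preserves $\mathcal O$.

For states in $\mathcal O$, write $\psi\to\psi'$ if $\psi$ can be steered arbitrarily close to $\psi'$ inside $\mathcal O$. This relation is transitive, because a trajectory is compact, $\mathcal O$ is open, and propagators preserve angles.

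Call a self-adjoint $B$ *admissible* if $\psi\to e^{-isB}\psi$ whenever the whole arc between these two states lies in $\mathcal O$. The paths approximating an arc in (T), (L) and (C) converge to it uniformly, so they eventually lie in $\mathcal O$. Admissibility is therefore preserved by these three operations.

**Step 1: all $\Pi(t)$ are admissible.** Constants are admissible, and so is $H_*$, by recurrence. It follows that $B(t)$ is admissible whenever $B$ is.

Alternating forward evolution under $H(f_*\pm\delta)$ with backward evolution under $H_*$ shows, by (T), that $x$ is admissible. The Heisenberg equation $\ddot x+\omega^2x=2\omega(f_*+g\Pi)$ gives, on $\mathcal S$,

$$
x(t)+x(-t)-2x\cos\omega t=2\int_{-t}^t\sin\omega(t-|s|)\,\big[f_*+g\Pi(s)\big]\,ds .
$$

The left side is admissible by two uses of (T), and the right side is bounded. Divided by $2\omega t^2$, it converges strongly to $f_*+g\Pi$ as $t\to0$. Hence $\Pi$ and all $\Pi(t)$ are admissible.

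**Step 2: an invariant algebra.** Let $\mathfrak k$ be the smallest real space of bounded self-adjoint operators that contains all $\Pi(t)$ and is closed under $i[\cdot,\cdot]$ and strong limits of sequences. Every element of $\mathfrak k$ is admissible.

Let $G'$ be the set of unitaries $U$ with $U^\dagger\mathfrak kU\subset\mathfrak k$. It is closed under products and strong limits. By minimality of $\mathfrak k$, a unitary $U$ lies in $G'$ as soon as $U^\dagger\Pi(t)U\in\mathfrak k$ for all $t$. In particular $e^{itH_*}\in G'$. The commutator series shows that $e^{iB}\in G'$ for every $B\in\mathfrak k$.

We claim that $W(\zeta)\in G'$ as well. Passing to a moving frame gives, up to a phase,

$$
e^{-itH_*}W(\zeta)=W(\zeta e^{-i\omega t})\,e^{-itH_*}\,Y(t),\qquad i\dot Y=-2g\,\mathrm{Re}(\zeta e^{-i\omega t})\,\Pi(t)\,Y,\quad Y(0)=1.
$$

The propagator $Y(t)$ is a strong limit of products of exponentials of elements of $\mathfrak k$, so $Y(t)\in G'$. Since $W$ commutes with $\Pi$,

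$$
W(\zeta)^\dagger\,\Pi(t)\,W(\zeta)=Y(t)^\dagger\,\Pi(t)\,Y(t)\in\mathfrak k .
$$

This proves the claim. By (T), $G'$ contains every $e^{itH(f)}$. By part (a), it therefore contains every unitary.

**Step 3: conclusion.** Now $\mathfrak k$ contains $U^\dagger\Pi U$ for every unitary $U$. These are all the reflections whose two eigenspaces are infinite dimensional.

For any unit vector $v$, two such reflections differ by $2|v\rangle\langle v|$. Hence every finite-rank self-adjoint operator is admissible.

The great-circle arcs from the initial state to $\Omega$, and from $\Omega$ to the final state, lie in $\mathcal O$ and have generators of rank two. Following them in turn proves the theorem. ∎

## Appendix C: Derivation of the BO bounds

**Theorem 4(a).** In the moving frame the Hamiltonian is $\omega a^\dagger a+\nu b^\dagger b-V(x+\xi,z)$. In the state $|0,0\rangle$, the coordinates $x$ and $z$ are independent standard normal variables.

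The Gaussian Poincaré inequality [19] states that $\mathrm{Var}\,V\le\langle|\nabla V|^2\rangle$, and here $|\nabla V|\le\lambda$. Subtract the mean of $V$, which changes only a phase. The argument for Eq. (A.1) then bounds the rate of change of the angle by $\lambda$, which gives the fidelity bound.

The deviation $y=\langle x\rangle-\xi$ obeys $\ddot y+\omega^2y=2\omega\langle\partial_xV\rangle$ with $|\partial_xV|\le g$. Hence $|\dot y|\le2g\omega t$. Comparison with $\dot\xi=A\min(t,T-t)$ gives the monotonicity.

**Theorem 4(b).** The potential $V$ grows linearly, so it has relative bound zero with respect to the oscillator Hamiltonian. The operators $\omega a^\dagger a+\nu b^\dagger b-sV$ thus form a self-adjoint analytic family of type (A) with compact resolvent. All eigenvalues of such a family can be labelled as analytic functions of real $s$ [20].

These eigenvalues are distinct at $s=0$, because $\omega/\nu$ is irrational. Any two of them therefore coincide only on a discrete set. The spectrum is simple for all but countably many $s$.

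When the spectrum is simple, each eigenfunction $\phi_k$ is even or odd in $x$. Let $\phi^d$ be the target Gaussian, with even and odd parts $\phi^d_\pm$. The time average of $J_1$ is then

$$
\sum_k|\langle\phi_k|\psi\rangle|^2\,|\langle\phi_k|\phi^d\rangle|^2\le\max_\pm\|\phi^d_\pm\|^2=\frac{1+e^{-d^2/2}}{2}. \qquad ∎
$$
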